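\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\bbC{\mathbb C}
\newcommand\bbP{\mathbb P}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cJ{\mathcal J}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\fg{\mathfrak g}
\newcommand\fp{\mathfrak p}
\newcommand\fs{\mathfrak s}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fso{\mathfrak{so}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\fcsp{\mathfrak{csp}}
\newcommand\fstr{\mathfrak{str}}
\newcommand\bS{\mathbf S}
\newcommand\bU{\mathbf U}
\newcommand\bV{\mathbf V}
\newcommand\bX{\mathbf X}
\newcommand\sfa{\mathsf a}
\newcommand\sfb{\mathsf b}
\newcommand\sfc{\mathsf c}
\newcommand\sfQ{\mathsf Q}
\newcommand\sfZ{\mathsf Z}
\newcommand\LG{\operatorname{LG}}
\newcommand\CSp{\operatorname{CSp}}
\newcommand\ad{\operatorname{ad}}
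\newcommand\pair[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Exceptionally simple PDE by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of D.~The's theorem that four explicit structures built from a cubic norm, two of them second-order PDE, describe the flat $G$-contact structure and have contact symmetry algebra $\fg$. The symmetries are the solutions of one linear system on the Heisenberg group, and a single explicit solution forces the solution space to be a simple Lie algebra. The proof uses no Cartan connections, Lie algebra cohomology, prolongation theory or classification of maximal subalgebras.
\end{abstract}

\maketitle

\section{Introduction}

The exceptional Lie algebras came out of a classification, and it took further work to exhibit them as symmetries of geometric objects. For $G_2$ this was done in 1893 by Cartan \cite{Car} and Engel \cite{Eng}. Their models include the pair of equations $u_{xx}=\frac13u_{yy}^3$, $u_{xy}=\frac12u_{yy}^2$, and a field of twisted cubics on a contact $5$-manifold. Yamaguchi \cite{Yam99} proved that analogous PDE exist for every complex simple Lie group $G\neq A_\ell,C_\ell$, and D.~The \cite{The} found them explicitly.

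Attach to $G$ the vector space $W$ and the cubic forms $N$ on $W$ and $N^*$ on $W^*$ given in Table \ref{T:data}, and put $n=1+\dim W$. The main theorem of \cite{The} (Theorem 3.3 there) says that \emph{each of the four models in Table \ref{T:models} describes the flat $G$-contact structure, and has contact symmetry algebra isomorphic to $\fg$}. Its companion \cite[Thm.~3.4]{The} lists the symmetries. We prove both in Theorem \ref{T:main}. (The cubics of \cite{The} are $\mathfrak C=2N$ and $\mathfrak C^*=2N^*$.)

\begin{table}[h]
\[
\renewcommand\arraystretch{1.25}
\begin{array}{|c||c|c|c|c|c|c|}\hline
\fg & G_2 & \fso_{m+6}\ (m\geq1) & F_4 & E_6 & E_7 & E_8\\ \hline
W & \bbC & \bbC^m\oplus\bbC & \cJ_3(\mathbb R_\bbC) & \cJ_3(\bbC_\bbC) & \cJ_3(\mathbb H_\bbC) & \cJ_3(\mathbb O_\bbC)\\ \hline
N & \frac16t^3 & \frac12(r\cdot r)\lambda & \multicolumn{4}{c|}{\frac12\det}\\ \hline
N^* & \frac29p^3 & \frac12(r^*\cdot r^*)\lambda^* & \multicolumn{4}{c|}{2\det}\\ \hline
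n & 2 & m+2 & 7 & 10 & 16 & 28\\ \hline
s=\dim\fstr(N) & 1 & \binom m2+2 & 9 & 17 & 36 & 79\\ \hline
6n+1+s & 14 & \binom{m+6}2 & 52 & 78 & 133 & 248\\ \hline
\end{array}
\]
\caption{The cubic norms (notation in \S\ref{S:cubic})}\label{T:data}
\end{table}

\begin{table}[h]
\[
\renewcommand\arraystretch{1.35}
\begin{array}{|c|c|}\hline
\cV\subset\bbP(\cC) & \text{closure of }\{[\bV(t)]\},\quad \bV(t)=\bX_0-t^a\bX_a-N(t)\bU^0-N_a(t)\bU^a\\ \hline
\cE\subset J^2 & u_{00}=2N(t),\quad u_{0a}=N_a(t),\quad u_{ab}=N_{ab}(t)\\ \hline
\cF\subset J^2 & u_{00}=t^at^bu_{ab}-4N(t),\quad u_{0a}=t^bu_{ab}-N_a(t)\\ \hline
[\sfQ]\text{ on }\cC & \text{the quartic \eqref{E:Q} evaluated on }(dx^i,du_i)\\ \hline
\end{array}
\]
\caption{The four models; $t\in W$ is a parameter, $\bX_i=\partial_{x^i}+u_i\partial_u$, $\bU^i=\partial_{u_i}$}\label{T:models}
\end{table}

The proof in \cite{The} takes the parametrization of sub-adjoint varieties from Landsberg--Manivel \cite{LM}, and compares the models through Dynkin's list of maximal subalgebras. It then obtains flatness and the symmetry algebra from the canonical Cartan connection and Kostant's description of its harmonic curvature \cite{CS}. A further computation produces the symmetries themselves. The other standard route replaces the Cartan connection by Tanaka prolongation and Yamaguchi's theorem \cite{Yam93}, which again rests on Kostant's. Recent related work still goes through such prolongation results \cite{ST,FH}.

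We use none of these. In fact $\fg$ plays no part in the argument until it is recognized at the end. There are three steps.
\begin{itemize}
\item The symmetry condition on a generating function $f$ is $\bV(t)^2f=0$ for all $t\in W$.
\item The solution space is finite-dimensional, because two of the $\bV(t)$ fail to commute.
\item One quartic solution completes an $\fsl_2$-triple. This determines all solutions and shows that they form a simple Lie algebra, whose type is read off from a dimension count.
\end{itemize}
The only computation of any length is the four-line one in Lemma \ref{L:Q}. The outside input consists of the textbook facts (J1), (J2), (L) below, together with basic contact geometry and Lie theory.

Several ingredients have a history. The quartic and its translation invariance go back to Freudenthal \cite{Fre}. Identity \eqref{E:key} is a known property of rank one elements of his triple systems \cite{Fer}, and it is central in \cite{Ye}. Closest to our argument is Mukai \cite{Muk}, who embedded each simple Lie algebra in a contact algebra as the subalgebra generated by the linear functions and a quartic of the shape of our $\Phi$; see also \cite{GP}. The link between quadrics through a Legendrian variety and its automorphisms is in \cite{Buc}. Our linear system plays the role of the first BGG equation for automorphisms \cite{Cap}. Lemma \ref{L:finite} is a holomorphic Heisenberg case of a theorem of Antonelli--Le Donne \cite{AL}, and the argument with ideals in Proposition \ref{P:simple} is a familiar one for transitive graded Lie algebras \cite{KN}. We prove all that we need of these. Our contribution is to combine them into a direct determination of the \emph{full} symmetry algebra of each model.

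The PDE of types $A$ and $C$ yield to the same argument (\S\ref{S:AC}). We do not revisit the results of \cite{The} on involutivity, Cauchy reduction or curved structures.

\section*{Conventions}

Everything is complex and holomorphic, and $G$ is connected. Indices run over $0\leq i,j\leq n-1$ and $1\leq a,b\leq n-1$, and repeated indices are summed. We write $J^k=J^k(\bbC^n,\bbC)$, and $\cC$ for the contact distribution on $J^1$.

The \emph{contact grading} $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ of a simple Lie algebra $\fg\neq\fsl_2$ is the grading by the coroot of the highest root. Let $P\supset G_0$ be the subgroups with Lie algebras $\fp=\fg_{\geq0}$ and $\fg_0$. For $G\neq A_\ell,C_\ell$, the \emph{sub-adjoint variety} is the unique closed $G_0$-orbit in $\bbP(\fg_{-1})$. Translation by $G$ spreads $\fg_{-1}$ and this orbit over $G/P$, as a contact distribution and a field of varieties in its projectivization. The \emph{flat $G$-contact structure} is this structure, up to local isomorphism. From the Cartan--Killing list one has (see \cite{Yam93,CS}):
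\begin{itemize}
\item[(L)] The simple Lie algebras with $\dim\fg_{-1}=2n$ are $\fsp_{2n+2}$, $\fsl_{n+2}$, $\fso_{n+4}$ (if $n\geq3$), and $G_2,F_4,E_6,E_7,E_8$ (if $n=2,7,10,16,28$ respectively). For fixed $n$ their dimensions strictly decrease in this order. So $n$ and $\dim\fg$ determine $\fg$.
\end{itemize}

\section{Cubic norms and the fibres of the models}

\subsection{Cubic norms}\label{S:cubic}

In Table \ref{T:data}, $\cJ_3(\mathbb A)$ is the space of hermitian $3\times3$ matrices over a complex composition algebra $\mathbb A$, identified with its dual by the trace form. Elements of $\bbC^m\oplus\bbC$ are written $(r,\lambda)$. The case $m=2$ is equivalent to the determinant on diagonal matrices.

Fix a basis of $W$, and let $N_a,N_{ab}$ be the partial derivatives of $N$. Put $t^\#=dN_t\in W^*$, and let $t\times w$ be the derivative of $t\mapsto t^\#$ in the direction $w$. Thus $t\times t=2t^\#$, and $\pair{w'}{t\times w}$ is symmetric in its three arguments. Define $\#$ and $\times$ on $W^*$ in the same way from $N^*$. Let
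\[
\fstr(N)=\{B\in\operatorname{End}W:\ \pair{Bt}{t^\#}=\chi(B)N(t)\text{ for some constant }\chi(B)\}.
\]
We use two classical facts.
\begin{itemize}
\item[(J1)] The adjoint identity $(t^\#)^\#=N(t)\,t$ holds.
\item[(J2)] The dimension $s$ of $\fstr(N)$ is as in Table \ref{T:data}.
\end{itemize}
For $\bbC$ and $\bbC^m\oplus\bbC$ both are immediate; in the second case $\fstr(N)=\fso_m\oplus\bbC^2$, since it must preserve the factors of $N$ up to scale. For $\cJ_3(\mathbb A)$, (J1) says $\operatorname{adj}(\operatorname{adj}t)=\det(t)\,t$, and (J2) follows because the Lie algebra annihilating $\det$ is $\fsl_3$, $\fsl_3\oplus\fsl_3$, $\fsl_6$ or $E_6$ respectively \cite{Jac,SV}. Facts (J2) and (L) serve only to name the simple Lie algebra that we obtain.

By (J1), the map $t\mapsto t^\#$ has Zariski dense image. Differentiating (J1) gives
\begin{equation}\label{E:adj}
t^\#\times(t\times w)=\pair{w}{t^\#}\,t+N(t)\,w.
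\end{equation}

\subsection{The four fibres}

Let $V=\bbC\oplus W\oplus\bbC\oplus W^*$ have coordinates $y=(x^0,x,u_0,p)$, where $x=(x^a)$ and $p=(u_a)$, and symplectic form $\eta=dx^i\wedge du_i$. We write $\partial_v$ for the derivative along $v\in V$. Put
\begin{align}
v(t)&=(1,\,-t,\,-N(t),\,-t^\#),\notag\\
\sfQ(y)&=(x^0u_0+\pair xp)^2+4u_0N(x)-4x^0N^*(p)-4\pair{p^\#}{x^\#}.\label{E:Q}
\end{align}
The components of $v(t)$ are linearly independent polynomials, so the $v(t)$ span $V$. Let $\cV_0\subset\bbP(V)$ be the Zariski closure of $\{[v(t)]\}$. Its affine tangent space at $[v(t)]$ is the span $L_t$ of $v(t)$ and its partial derivatives.

A symmetric matrix $(u_{ij})$ determines the Lagrangian subspace $L=\{u_i=u_{ij}x^j\}$, and this is a chart on the Lagrangian Grassmannian $\LG(V)$. Substitute $v(t)$ and its derivatives, and use Euler's identity. One finds that the equations of $\cE$ say $L=L_t$, and those of $\cF$ say $v(t)\in L$. In particular, \emph{$L_t$ is Lagrangian}. Let $\cE_0,\cF_0\subset\LG(V)$ be the Zariski closures of these two families of subspaces. They are the closures of the families of all tangent spaces to $\cV_0$ and of all Lagrangians meeting $\cV_0$, so every element of $\CSp(V)$ preserving $\cV_0$ preserves them.

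A quadratic form $q$ on $V$ determines $A_q\in\fsp(V)$ by $A_qy=(-\partial q/\partial u_i,\ \partial q/\partial x^i)$, and $\eta(y,A_qy)=2q(y)$. For $w\in W$, the form $q_w=x^0\pair wp+\pair w{x^\#}$ gives
\[
T_w:=A_{q_w}:\ (x^0,x,u_0,p)\longmapsto(0,\ -x^0w,\ \pair wp,\ x\times w).
\]
Here $T_wv(t)$ is the derivative of $v(t)$ in the direction $w$, so $e^{T_w}v(t)=v(t+w)$.

\begin{lemma}\label{L:Q}
For every $v$ in the cone over $\cV_0$,
\begin{equation}\label{E:key}
\partial_v^2\sfQ(y)=2\,\eta(v,y)^2.
\end{equation}
\end{lemma}

\begin{proof}
For $v=v(0)$ this reads $\partial_{x^0}^2\sfQ=2u_0^2$, which is clear. Since $e^{T_w}$ is symplectic and sends $v(0)$ to $v(w)$, it suffices to show that $\sfQ$ is $T_w$-invariant. The derivative of $x^0u_0+\pair xp$ along $T_w$ is $2\pair w{x^\#}$. The four terms of $\frac14\sfQ$ therefore have derivatives
\begin{align*}
&x^0u_0\pair w{x^\#}+\pair xp\pair w{x^\#},\\
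&\pair wpN(x)-x^0u_0\pair w{x^\#},\\
&-x^0\pair{p^\#}{x\times w},\\
&x^0\pair{p^\#}{x\times w}-\pair{x^\#\times(x\times w)}{p}.
\end{align*}
The terms containing $x^0$ cancel, and the rest is zero by \eqref{E:adj}.
\end{proof}

We say that $A\in\fcsp(V)$ \emph{preserves} one of $\cV_0,\cE_0,\cF_0,[\sfQ]$ if its flow does. Put
\[
\fs=\{A\in\fcsp(V):\ \eta(v(t),Av(t))=0\text{ for all }t\in W\}.
\]

\begin{lemma}\label{L:stab}
Each of $\cV_0,\cE_0,\cF_0$ has stabilizer $\fs$ in $\fcsp(V)$. The stabilizer of $[\sfQ]$ is contained in $\fs$.
\end{lemma}

\begin{proof}
Write $v=v(t)$. If $A$ preserves $\cV_0$, then $Av\in L_t$, so $\eta(v,Av)=0$. Conversely, let $A\in\fs$ and $v'\in L_t$. Differentiating the defining identity gives $\eta(v',Av)+\eta(v,Av')=0$. The two terms are equal, because $A\in\fcsp(V)$ and $\eta(v,v')=0$. Hence $Av\in L_t^\perp=L_t$. So $A$ preserves $\cV_0$, and with it $\cE_0$ and $\cF_0$.

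Suppose $A$ preserves $\cE_0$ or $\cF_0$. At a general point $L$ of either variety, the parametrization in Table \ref{T:models} is a submersion onto it. So the velocity of $e^{\epsilon A}L$ at $\epsilon=0$ is also that of a curve $L(\epsilon)$ with $v(t(\epsilon))\in L(\epsilon)$. This means that $Av\equiv\frac d{d\epsilon}\big|_0v(t(\epsilon))$ modulo $L$. Thus $Av\in L+L_t$. Both Lagrangians contain $v$, so $\eta(v,Av)=0$. This holds for general $t$, hence for all $t$.

Finally, in polarized form \eqref{E:key} reads $6\,\sfQ(v,v,y,y')=\eta(v,y)\eta(v,y')$. In particular $\sfQ(v,v,v,\cdot)=0$. If $A\cdot\sfQ\in\bbC\sfQ$, evaluation on $(v,v,v,y)$ leaves $\sfQ(v,v,Av,y)=0$. So $\eta(v,Av)\eta(v,y)=0$ for all $y$, and $A\in\fs$.
\end{proof}

\begin{lemma}\label{L:quadrics}
The space $I$ of quadratic forms vanishing on $\cV_0$ has dimension $2n-2+s$. It is spanned by
\begin{equation}\label{E:quadrics}
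q_w,\qquad \pair{Bx}p+\chi(B)\,x^0u_0,\qquad u_0\pair x\xi-\pair{p^\#}\xi
\qquad(w\in W,\ B\in\fstr(N),\ \xi\in W^*).
\end{equation}
\end{lemma}

\begin{proof}
On $v(t)$, the coordinates $x^0,x,p,u_0$ have degrees $0,1,2,3$ in $t$. So we may treat each total degree separately. In degrees $0,1,5,6$ the monomials are $(x^0)^2$, $x^0x^a$, $u_0u_a$, $u_0^2$, and they satisfy no relation. In degree $2$, each $x^0\pair wp$ is cancelled by exactly one quadratic form in $x$, giving $q_w$. In degree $3$, the vanishing of $\pair{Bx}p+\chi x^0u_0$ is the definition of $\fstr(N)$. In degree $4$, each $u_0\pair x\xi$ is cancelled by $-\pair{p^\#}\xi$, by (J1). No other form in $p$ does this, since the $t^\#$ are dense.
\end{proof}

\section{Contact symmetries and flatness}

\subsection{Generating functions}

Identify $J^1$ with $V\times\bbC$, with coordinates $(y,u)$. For $v=(\alpha^i,\beta_i)\in V$, put $D_v=\alpha^i\bX_i+\beta_i\bU^i$, so that $\bV(t)=D_{v(t)}$. In the coordinates $(y,z)$, where $z=u-\frac12x^iu_i$,
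\begin{equation}\label{E:D}
D_v=\partial_v+\tfrac12\eta(v,y)\,\partial_z,\qquad [D_v,D_{v'}]=-\eta(v,v')\,\partial_z.
\end{equation}
The fields $D_v$ trivialize $\cC$ as $J^1\times V$, and identify $J^2$ with the standard chart in $J^1\times\LG(V)$. In this trivialization the four models are constant, with fibres $\cV_0,\cE_0,\cF_0,[\sfQ]$ (after taking closures).

We recall some standard contact geometry \cite{Olv}. The contact vector fields on $J^1$ are
\[
\bS_f=f\partial_u-(\bU^if)\,\bX_i+(\bX_if)\,\bU^i,
\]
where the \emph{generating function} $f$ is arbitrary. Their commutator is $[\bS_f,\bS_g]=\bS_{[f,g]}$, where $[f,g]=\bS_fg-f_ug$. By B\"acklund's theorem, the contact vector fields on $J^2$ are the lifts of the $\bS_f$. Give $y$ weight $1$ and $u$ weight $2$, and put $\sfZ=2z$. In the coordinates $(y,u)$,
\begin{equation}\label{E:brackets}
[1,g]=g_u,\qquad[x^i,g]=x^ig_u+g_{u_i},\qquad[u_i,g]=-g_{x^i},\qquad[\sfZ,g]=(d-2)g,
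\end{equation}
the last for $g$ of weight $d$.

\begin{lemma}\label{L:linear}
The lift of $\bS_f$ to $\cC=J^1\times V$ is $(m,v)\mapsto(\bS_f(m),A_f(m)v)$, where $A_f(m)\in\fcsp(V)$ is given by
\begin{equation}\label{E:A}
\eta(v',A_fv)=D_vD_{v'}f.
\end{equation}
Consequently, $\bS_f$ is a symmetry of any one of $\cV,\cE,\cF$ if and only if
\begin{equation}\label{E:system}
D_{v(t)}^2f=0\quad\text{for all }t\in W,
\end{equation}
and every symmetry of $[\sfQ]$ satisfies \eqref{E:system}.
\end{lemma}

\begin{proof}
To first order, the flow of $\bS_f$ carries $D_v$ to $D_v+\epsilon[D_v,\bS_f]$. The $\partial_u$-terms in this bracket cancel, leaving $[D_v,\bS_f]=-(D_v\bU^if)\bX_i+(D_v\bX_if)\bU^i$. This is $D_{A_fv}$ with $A_f$ as in \eqref{E:A}. Since the flow is contact, $A_f(m)\in\fcsp(V)$. A constant model is preserved exactly when every $A_f(m)$ preserves its fibre. Now apply Lemma \ref{L:stab}.
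\end{proof}

For a quadratic form $q(y)$, formula \eqref{E:A} gives back the earlier $A_q$. Also $A_\sfZ=\mathrm{id}$.

\subsection{The solution algebra}

Let $K\subset V$ be any spanning set and let $k\geq2$. Denote by $\cS$ the space of solutions, on a connected open subset of $J^1$, of
\begin{equation}\label{E:general}
D_v^kf=0\quad\text{for all }v\in K.
\end{equation}
The main theorem needs only $k=2$; we use $k=3$ in \S\ref{S:AC}.

\begin{lemma}\label{L:finite}
The space $\cS$ is finite-dimensional and consists of polynomials.
\end{lemma}

\begin{proof}
Choose $v,v'\in K$ with $\eta(v,v')\neq0$. Put $\sfa=D_v$, $\sfb=D_{v'}$, $\sfc=[\sfa,\sfb]$ and $\vartheta=\sfb\sfa$. By \eqref{E:D}, $\sfc$ is a nonzero multiple of $\partial_z$ and commutes with $\sfa$ and $\sfb$. Induction on $k$ gives
\[
\sfb^k\sfa^k=\prod_{j=0}^{k-1}(\vartheta-j\sfc),\qquad \sfa^k\sfb^k=\prod_{j=1}^k(\vartheta+j\sfc).
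\]
Both operators kill $f\in\cS$. Hence so does their resultant with respect to $\vartheta$, which is a nonzero multiple of $\sfc^{k^2}$. So locally $f=\sum_{j<k^2}z^jf_j(y)$.

By \eqref{E:D}, the coefficient of $z^j$ in \eqref{E:general} expresses $\partial_v^kf_j$ through derivatives of $f_{j+1},f_{j+2},\dots$, with polynomial coefficients. Use coordinates on $V$ dual to a basis chosen from $K$. These equations then determine all Taylor coefficients of $f_j$ except the $k^{2n}$ whose exponents are all less than $k$. By descending induction on $j$, each $f_j$ is a polynomial, and $\dim\cS\leq k^{2n+2}$.
\end{proof}

Each $D_v$ lowers weight by one. So $\cS=\bigoplus_{j\geq-2}\cS_j$, where $\cS_j$ consists of the solutions of weight $j+2$. Since $D_v^2z=0$, we have
\[
\cS_{-2}=\bbC,\qquad\cS_{-1}=V^*,\qquad\cS_0=\bbC\sfZ\oplus I_\cS,
\]
where $I_\cS$ is the space of quadratic forms $q(y)$ in $\cS$. For $k=2$ these are the forms vanishing on $K$, because $D_v^2q=2q(v)$.

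\begin{prop}\label{P:simple}
Suppose that $\cS$ is closed under the bracket and contains $\Phi=z^2+R(y)$ for some quartic form $R$. Then $\cS$ is a simple Lie algebra, and $\bigoplus\cS_j$ is its contact grading. Moreover,
\[
\cS_1=[V^*,\Phi],\qquad\cS_2=\bbC\Phi,\qquad\dim\cS=4n+3+\dim I_\cS,
\]
and $V^*$ and $\Phi$ generate $\cS$.
\end{prop}

\begin{proof}
By \eqref{E:brackets}, $[1,\Phi]=\sfZ$, and $\ad\sfZ$ acts on $\cS_j$ by $j$. So $1,\sfZ,\Phi$ span a copy of $\fsl_2$. As $\cS$ is a finite-dimensional module for it, $(\ad\Phi)^j:\cS_{-j}\to\cS_j$ is bijective for all $j>0$. This gives $\cS_1$, $\cS_2$, the vanishing of $\cS_j$ for $j>2$, and the dimension.

A nonzero ideal is graded, being stable under $\ad\sfZ$. A nonzero element of least weight in it commutes with $1,x^i,u_i$, so it is constant by \eqref{E:brackets}. The ideal therefore contains $1$, and then $\sfZ$ and $\Phi$. Thus \emph{every} nonzero ideal contains the same $\fsl_2$. It follows that $\cS$ has zero radical and only one simple factor.

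Choose a Cartan subalgebra containing $\sfZ$, and positive roots for which $\sfZ$ is dominant. The lines $\cS_2$ and $\cS_{-2}$ are then the highest and lowest root spaces. So $\sfZ=[1,\Phi]$ is the coroot of the highest root. Finally, the subalgebra generated by $V^*$ and $\Phi$ is the one generated by all $\cS_j$ with $j\neq0$. It is normalized by $\cS_0$, so it is an ideal and equals $\cS$.
\end{proof}

\subsection{The flat $G$-contact structure}

\begin{theorem}[{\cite[Thms.~3.3, 3.4]{The}}]\label{T:main}
Let $G\neq A_\ell,C_\ell$ be a complex simple Lie group, and take $W,N,N^*$ from Table \ref{T:data}.
\begin{enumerate}
\item[(i)] Over any connected open subset of $J^1$, the models $\cV,\cE,\cF,[\sfQ]$ have the same contact symmetry algebra. It is isomorphic to $\fg$, is spanned by the generating functions in Table \ref{T:sym}, and is generated by $x^i,u_i,\Phi$.
\item[(ii)] $(J^1,\cC,\cV)$ is the flat $G$-contact structure.
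\item[(iii)] The fibres of the four models have the same stabilizer in $\CSp(V)$, with Lie algebra $\fg_0$. So all four define the same reduction of structure group, and are equivalent descriptions of this flat structure.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\[
\renewcommand\arraystretch{1.3}
\begin{array}{|c|c|}\hline
\fg_2 & \Phi=z^2-\frac14\sfQ=u(u-x^iu_i)-u_0N(x)+x^0N^*(p)+\pair{p^\#}{x^\#}\\ \hline
\fg_1 & x^i\sfZ+\Phi_{u_i},\quad\Phi_{x^i}\\ \hline
\fg_0 & \sfZ=2u-x^iu_i\ \text{ and the quadratic forms \eqref{E:quadrics}}\\ \hline
\fg_{-1} & x^i,\quad u_i\\ \hline
\fg_{-2} & 1\\ \hline
\end{array}
\]
\caption{The symmetries; derivatives are taken in the coordinates $(x^i,u_i,u)$}\label{T:sym}
\end{table}

\begin{proof}
(i) Let $\cS$ be the solution space of \eqref{E:system}. By Lemma \ref{L:linear} it is the symmetry algebra of each of $\cV,\cE,\cF$, so it is closed under the bracket. For $v=v(t)$, equations \eqref{E:D} and \eqref{E:key} give
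\[
D_v^2\big(z^2-\tfrac14\sfQ\big)=\tfrac12\eta(v,y)^2-\tfrac14\partial_v^2\sfQ=0.
\]
So Proposition \ref{P:simple} applies, with $I_\cS=I$. By Lemma \ref{L:quadrics}, $\cS$ is spanned by Table \ref{T:sym} and is simple of dimension $6n+1+s$. The last row of Table \ref{T:data} and (L) now give $\cS\cong\fg$, with $\cS_j=\fg_j$.

It remains to see that $\cS$ preserves $[\sfQ]$. Let $g\in\CSp(V)$ preserve $\cV_0$, with $g^*\eta=c\eta$. By \eqref{E:key}, the quartic $g^*\sfQ-c^2\sfQ$ is killed by every $\partial_{v(t)}^2$. So it lies in $\cS_2=\bbC\Phi$. It does not involve $z$, so it is zero. Hence the stabilizer of $\cV_0$ preserves $[\sfQ]$. With Lemma \ref{L:linear}, this proves (i).

(ii) The flows of $\cS_{-2}\oplus\cS_{-1}$ are complete and act transitively, so we may work at the origin $o$. The field $\bS_f$ vanishes at $o$ exactly when $f\in\cS_{\geq0}=\fp$, and the values of the fields in $\cS_{-1}$ span $\cC_o=V$. By Lie's theorem, a transitive Lie algebra of vector fields is determined near a point by its isotropy subalgebra. So there is a local biholomorphism $(J^1,o)\to(G/P,eP)$ intertwining the two actions of $\fg$. It identifies $V$ with $\fg_{-1}$. The image of $\fg_0$ in $\fcsp(V)$ is $\{A_f:f\in\bbC\sfZ\oplus I\}=\fs$.

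We claim that $\cV_0$ is the closed $G_0$-orbit. The form $q=\pair xp+3x^0u_0\in I$ has $A_qy=(-3x^0,-x,3u_0,p)$, and $v(0)$ spans the eigenspace of its least eigenvalue. So the line $[v(0)]$ is stabilized by the sum of the non-positive eigenspaces of $\ad A_q$ in $\fs$. This sum is a parabolic subalgebra, so the $G_0$-orbit of $[v(0)]$ is closed. The orbit lies in $\cV_0$ and contains every $[v(w)]=e^{T_w}[v(0)]$. Hence it equals $\cV_0$.

Thus $(\cC,\cV)$ agrees with the structure of $G/P$ at $o$. Both are $\fg$-invariant, so they agree near $o$.

(iii) We have seen that the stabilizer of $\cV_0$ in $\CSp(V)$ is contained in the other three stabilizers. By Lemma \ref{L:stab}, all four therefore have Lie algebra $\fs\cong\fg_0$. Each of them then normalizes $\fs$, and so preserves its unique closed orbit $\cV_0$.
\end{proof}

\subsection{Types $A$ and $C$}\label{S:AC}

The two remaining series in \cite{The} follow from Proposition \ref{P:simple} as well. No cubic is involved here, and $n\geq1$.

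\begin{prop}
In $n$ independent variables, the system $u_{ij}=0$ has point symmetry algebra $\fsl_{n+2}$, and the system $u_{ijl}=0$ has contact symmetry algebra $\fsp_{2n+2}$.
\end{prop}

\begin{proof}
A point symmetry of $u_{ij}=0$ is a contact field preserving both $\operatorname{span}\{\bX_i\}$ and $\operatorname{span}\{\bU^i\}$. By \eqref{E:A} and polarization, this is \eqref{E:general} with $k=2$ and $K$ the union of the two coordinate Lagrangians in $V$. The function $z^2-\frac14(x^iu_i)^2$ is a solution, and $I_\cS=\operatorname{span}\{x^iu_j\}$. So $\cS$ is simple of dimension $n^2+4n+3$, and it is $\fsl_{n+2}$ by (L).

The system $u_{ijl}=0$ is the distribution on $J^2\subset J^1\times\LG(V)$ whose value at $(m,L)$ is $\{(D_v,0):v\in L\}$. Modulo this distribution, the bracket of $(D_v,0)$ with the lift of $\bS_f$ is the vertical vector induced at $L$ by $D_vA_f\in\fcsp(V)$. By \eqref{E:A}, it vanishes exactly when $D_vD_{v'}D_{v''}f=0$ for all $v',v''\in L$. These operators commute on $L$, so by polarization and density the symmetry condition is \eqref{E:general} with $k=3$ and $K=V$. Now $z^2$ is a solution and $I_\cS=S^2V^*$. So $\cS$ is simple of dimension $(n+1)(2n+3)$, and it is $\fsp_{2n+2}$ by (L).
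\end{proof}

\end{document}
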